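\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\wt}{\widetilde}
\newcommand{\tj}{\tilde\jmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{Orbital and Asymptotic Stability of Smooth Solitary Waves\\ for the Novikov Equation in the Energy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smooth solitary waves of the Novikov equation live on a non-zero background and are known to be orbitally stable under perturbations that are small in $H^3(\R)$. We prove that all of them are orbitally stable in the energy space $H^1(\R)$, among solutions whose momentum is a non-negative measure. The estimate is Lipschitz and holds for perturbations of any size. For small perturbations we also prove asymptotic stability in $H^1$. Finally, we show that the sign condition cannot be dropped: without it, smooth perturbations that are arbitrarily small in $H^1\cap W^{1,\infty}$ can become arbitrarily large in $H^1$.
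\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of solutions of the Novikov equation
\begin{equation}\label{e:nov}
u_t-u_{xxt}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}
\end{equation}
near its smooth solitary waves. The equation is an integrable relative of the Camassa-Holm equation with cubic nonlinearity \cite{HW,Nov}. In terms of the momentum $m=u-u_{xx}$ it reads $m_t+u^2m_x+3uu_xm=0$, so the sign of $m$ is preserved. For each $k>0$ and $c>4k^2$ there is a smooth solitary wave $\phi_c(x-ct)$ with positive momentum that tends exponentially to $k$ as $|x|\to\infty$: see \cite{Mat} and \cite[Section 2]{EJL}.

Ehrman, Johnson and Lafortune \cite[Theorem 4.5]{EJL} proved that $\phi_c$ is orbitally stable when the perturbation of $m$ is small in $H^1$, that is, when the perturbation of $u$ is small in $H^3$. Their theorem assumes a spectral hypothesis and a Vakhitov-Kolokolov condition, which they checked numerically. Deng and Lafortune \cite{DL} recently proved both, and this is the strongest stability result for $\phi_c$ known to us. Its perturbations keep $m$ uniformly close to the momentum of the wave, and in particular positive. For neighboring problems more is known. The Novikov peakons are orbitally and asymptotically stable in $H^1$ among solutions with non-negative momentum \cite{LLQ,Pal}. The smooth Camassa-Holm solitons are orbitally and asymptotically stable in $H^1$ \cite{CLLW,CS}. The smooth Degasperis-Procesi (DP) solitons are orbitally stable in $L^2$ for positive momentum \cite{LLW}, and linearly asymptotically stable \cite{DJL}.

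In this work we settle the question of $H^1$ stability for $\phi_c$. Let
\[
Y_k:=\left\{u\in k+H^1(\R):~u-u_{xx}\geq0\text{ as a distribution}\right\}.
\]
The momentum of such a function may vanish on intervals and may contain point masses. We show that \eqref{e:nov} has a global flow on $Y_k$, and that
\[
\sup_{t\in\R}\inf_{y\in\R}\|u(t)-\phi_c(\cdot-y)\|_{H^1}\leq C\|u(0)-\phi_c\|_{H^1}\quad\text{for every }u(0)\in Y_k.
\]
If $4k^2<\beta<c$ and the right side is small, then $u(t)$ converges in $H^1(\beta t,\infty)$ to a translate of a nearby solitary wave. On the other hand, orbital stability in $H^1$ is false if the momentum may change sign.

The main difficulty is that $\|u-k\|_{H^1}$ is not conserved. With $v=u-k$, the energy is formally $\int(2kv+v^2+v_x^2)\,dx$. In \cite{EJL} the linear term is cancelled using $\int(m^{2/3}-k^{2/3})\,dx$, which is not continuous in the $H^1$ topology of $u$. We proceed differently, in three steps. First, the change of variable $z=x+\log(u-u_x)$ maps solutions of \eqref{e:nov} with positive momentum to solutions of the DP equation. Links between these two equations are known: see \cite{HLS} for the spectral problems, \cite{KLOQ} for an implicit correspondence through Miura maps, and \cite{Chang} for a bijection between multipeakons, of which our map may be viewed as a continuous version. Second, we sum a family of conserved quantities over the spectral parameter, an idea taken from \cite{KVZ,KT}. Here the potential does not become small at high frequency, so the perturbative arguments of those works are replaced by estimates that use the sign of the momentum. Third, we remove the solitary wave by a B\"acklund transformation, following the strategy of Merle and Vega \cite{MV} for the KdV equation. A B\"acklund transformation for the DP equation was found by Rasin and Schiff \cite{RS}; we verify directly the form that we need.

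The paper is organized as follows. Section \ref{S:sol} treats the Cauchy problem and the reduction to the DP equation. Section \ref{S:bounds} proves the uniform $H^1$ bounds, and Section \ref{S:back} studies the B\"acklund transformation. Section \ref{S:stab} contains our main result, Theorem \ref{T:main}, followed by the instability result, Theorem \ref{T:sign}.

\medskip
\noindent{\bf Notation:} By the scaling $u\mapsto ku(x,k^2t)$ we take $k=1$ in all proofs, and write $Y=Y_1$. Let $K_r=(1-r^{-2}\partial^2)^{-1}$, which is convolution with $\frac r2e^{-r|x|}$, and $K=K_1$. We write $A\lesssim B$ for $A\leq CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. We set $\omega(s)=\min(s^2,|s|)$, and note that $\omega(s_1+s_2)\lesssim\omega(s_1)+\omega(s_2)$.

\section{Solutions with Positive Momentum}\label{S:sol}

In this section we record some facts about the Cauchy problem and then introduce the change of variables that leads to the DP equation.

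\subsection{The Cauchy Problem}

We use the nonlocal form of \eqref{e:nov} and its derivative:
\begin{gather}
u_t+u^2u_x+\partial_xK\left(u^3+\tfrac32uu_x^2\right)+\tfrac12K(u_x^3)=0,\label{e:weak}\\
(\partial_t+u^2\partial_x)u_x=-\tfrac12uu_x^2+G[u],\qquad G[u]:=u^3-K\left(u^3+\tfrac32uu_x^2\right)-\tfrac12\partial_xK(u_x^3).\label{e:slope}
\end{gather}
Equation \eqref{e:weak} is a transport equation for $u-1$ whose source is a tame map of $H^s$ to itself for each integer $s\geq2$. The standard energy method therefore gives a unique local solution in $1+H^s$, which continues as long as $\|u\|_{W^{1,\infty}}$ stays bounded.

Call a function $u$ \emph{regular} if $u-1\in H^\infty$ and $u-u''>0$. A solution is regular if it is regular at each time and $u-1$ is $C^1$ in time with values in every $H^s$. Regular data give regular local solutions. Convolution with Gaussians shows that regular functions are dense in $Y$ for the $H^1$ metric. If $u\in Y$, then $u=Km$ gives
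\begin{equation}\label{e:Y}
|u_x|\leq u,\qquad |u_{xx}|([x,x+1])\lesssim\|u\|_\infty .
\end{equation}
In particular, subsets of $Y$ that are bounded in $L^\infty$ are precompact in $H^1_{\rm loc}$. Also, Taylor's formula with step $\pm\delta^{1/2}$ shows that
\begin{equation}\label{e:semi}
w''\leq B\text{ and }|w|\leq\delta\leq1\text{ on }[x-1,x+1]\quad\Longrightarrow\quad|w'(x)|\leq(2+B)\delta^{1/2}
\end{equation}
for $B\geq0$. Since $u''\leq u$, this applies to the difference of a regular function and a smooth profile.

The next estimate adapts an argument of Constantin and Molinet \cite{CM}. Put
\[
\|w\|_*:=\sup_{y\in\R}\int_\R e^{-|x-y|/2}(|w|+|w_x|)\,dx,\qquad\text{so that}\qquad\|w\|_\infty\lesssim\|w\|_*\lesssim\|w\|_{H^1}.
\]

\begin{lemma}\label{L:diff}
Let $u,\bar u$ be continuous distributional solutions of \eqref{e:weak} on $[0,T]$. Suppose that their $W^{1,\infty}$ norms, and the mass of $|\bar u_{xx}|$ on unit intervals, are at most $B$ at each time. Then $\|(u-\bar u)(t)\|_*\leq C(B,T)\|(u-\bar u)(0)\|_*$ on $[0,T]$.
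\end{lemma}

\begin{proof}
Let $w=u-\bar u$. By \eqref{e:weak} and \eqref{e:slope}, both $f=w$ and $f=w_x$ satisfy an equation
\[
f_t+(u^2f)_x=F,\qquad |F|\lesssim(1+K)(|w|+|w_x|)+|w|\,|\bar u_{xx}|.
\]
The mass of $e^{-|x-y|/2}|F|$ is $\lesssim\|w\|_*$. Now use Duhamel's formula along the flow of the Lipschitz field $u^2$, and then Gronwall's inequality.
\end{proof}

\subsection{Reduction to the Degasperis-Procesi Equation}

The DP equation is
\begin{equation}\label{e:DP}
M_t+UM_z+3U_zM=0,\qquad M=U-U_{zz}.
\end{equation}
Let $u$ be regular and set $g=u-u_x=\int_{-\infty}^xe^{y-x}m(y)\,dy>0$. Define
\begin{equation}\label{e:map}
z=x+\log g(x),\qquad\gamma(z)=g(x),\qquad M(z)=\frac{g(x)^3}{m(x)},\qquad U=KM.
\end{equation}
Since $g_x=m-g$, we have $z_x=m/g>0$. Hence $x\mapsto z$ is a diffeomorphism and $U$ is regular. We call $U$ the \emph{image} of $u$. The map $u\mapsto U$ commutes with translations.

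\begin{proposition}\label{P:map}
The image of a regular solution of \eqref{e:nov} is a regular solution of \eqref{e:DP}. Moreover,
\begin{equation}\label{e:gamma}
M=\left(1-\tfrac12\partial_z\right)\gamma^2,\qquad\|u-1\|_{H^1}^2=\int_\R(\gamma-1)^2\,dz.
\end{equation}
\end{proposition}

\begin{proof}
From $\partial_z=(g/m)\partial_x$ we get $\gamma\gamma_z=g^2-g^3/m$, which is the first identity. The second holds because $\|u-1\|_{H^1}^2=\int(g-1)^2dx$ and $dz-dx=d\log g$.

Next, $e^z=\int_{-\infty}^xe^ym\,dy$ and $m_t+(u^2m)_x=-uu_xm$. Along a characteristic $\dot x=u^2$ we thus have
\[
e^z\dot z=\int_{-\infty}^xug\,e^ym\,dy=\int_{-\infty}^z ug\,e^{z'}dz',
\]
so that $\dot z=(1+\partial_z)^{-1}(ug)$. Also
\[
(1-\partial_z)(ug)=ug-\frac gm\big(u_xg+u(m-g)\big)=\frac{g^3}m=M.
\]
Hence $\dot z=KM=U$. The measure $M^{1/3}dz=m^{2/3}dx$ is transported by the characteristics, so $(M^{1/3})_t+(UM^{1/3})_z=0$. This is \eqref{e:DP}.
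\end{proof}

For any regular $U$, with $M=U-U''$, we define
\[
f:=\left(1-\tfrac12\partial_z\right)^{-1}(M-1),\qquad\NN(U):=\int_\R\omega(f)\,dz.
\]
Comparing kernels gives $0<1+f\leq4U$, and $\|f\|_2\approx\|U-1\|_{H^1}$. Since $\omega(\gamma^2-1)\approx(\gamma-1)^2$ for $\gamma>0$, we obtain, with absolute constants,
\begin{equation}\label{e:N}
\NN(U)\lesssim\|U-1\|_{H^1}^2\lesssim\|U\|_\infty\NN(U),\qquad\NN(U)\approx\|u-1\|_{H^1}^2\text{ if $U$ is the image of }u.
\end{equation}

We also need to compare distances to a solitary wave. Given a small $\eps\in(0,\frac12]$, a \emph{weight} is a smooth function $\zeta:\R\to(0,1]$ with $|\zeta'|,|\zeta''|\leq\eps\zeta$. Examples are $\zeta=1$ and the translates and reflections of
\[
\Psi(z):=(1+e^{-\eps z})^{-1}.
\]

\begin{lemma}\label{L:shear}
Let $\psi,\psi_0$ be smooth, with $\psi-\psi_0\in H^1$, $1+\psi'>0$, $|\psi|,|\psi_0|,|\psi_0''|\leq B$ and $B^{-1}\leq1+\psi_0'\leq B$. Define $\hat\psi(x+\psi(x))=\psi(x)$, and $\hat\psi_0$ likewise. If $\eps\leq\frac12B^{-2}$, then for every weight
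\[
\|\zeta(\hat\psi-\hat\psi_0)\|_2\approx\|\zeta(\psi-\psi_0)\|_2,
\]
with constants depending only on $B$. If also $B^{-1}\leq1+\psi'\leq B$, the same holds in $H^1$ and in $W^{1,\infty}$.
\end{lemma}

\begin{proof}
Let $w=\psi-\psi_0$ and write $z=x+\psi(x)=x_0+\psi_0(x_0)$. Then $(\hat\psi-\hat\psi_0)(z)=x_0-x$, while $w(x)=\int_x^{x_0}(1+\psi_0')$. These are comparable, and $\zeta(z)\approx\zeta(x)$. The first claim follows from
\[
\int\zeta^2w^2(1+\psi')\,dx=\int\zeta^2w^2(1+\psi_0')\,dx-\frac23\int\zeta\zeta'w^3\,dx\approx\int\zeta^2w^2\,dx.
\]
For the second, use $(\hat\psi-\hat\psi_0)'(z)=(1+\psi_0'(x_0))^{-1}-(1+\psi'(x))^{-1}$ and $|\psi_0'(x_0)-\psi_0'(x)|\lesssim|w(x)|$.
\end{proof}

Let $\Phi_c$ be the image of $\phi_c$. It is a traveling wave of \eqref{e:DP} with speed $c$, non-constant by \eqref{e:gamma}.

\begin{corollary}\label{C:dist}
Fix $c>4$, and let $\delta,\eps$ be small. Let $u$ be regular with image $U$, and let $|c'-c|\leq\delta$. If $\|u-\phi_{c'}\|_{H^1}\leq\delta$ or $\|U-\Phi_{c'}\|_{H^1}\leq\delta$, then for every weight
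\[
\|\zeta(u-\phi_{c'})\|_{H^1}\approx\|\zeta(U-\Phi_{c'})\|_{H^1}.
\]
\end{corollary}

\begin{proof}
Let $g_0,\gamma_0$ correspond to $\phi_{c'}$. By \eqref{e:semi} and \eqref{e:gamma}, either $g-g_0$ or $\gamma^2-\gamma_0^2$ is uniformly $O(\delta^{1/2})$. In both cases $|\log g|\lesssim1$. The two norms in the statement are equivalent to $\|\zeta(g-g_0)\|_2$ and $\|\zeta(\gamma^2-\gamma_0^2)\|_2$, respectively. Apply Lemma \ref{L:shear} to $\log g$ and $\log g_0$.
\end{proof}

\section{Uniform Bounds in $H^1$}\label{S:bounds}

The goal of this section is to find a conserved quantity of \eqref{e:DP} that is equivalent to $\NN$. No smallness is assumed until Section \ref{S:decay}.

\subsection{A Family of Conserved Quantities}

The Lax pair of \eqref{e:DP} involves the equation $\eta'''-\eta'=\lambda M\eta$ \cite{DHH}. For $j=\eta'/\eta$ it becomes
\begin{equation}\label{e:ric}
\Ric(j):=j''+3jj'+j^3-j=\lambda M,\qquad\text{equivalently}\qquad\lambda U=-j+K\left(j^3+\tfrac32(j^2)'\right).
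\end{equation}
The linearization of $\Ric$ is $L_jh:=h''+3(jh)'+(3j^2-1)h$. Writing $\mathcal D=\partial^3-\partial-\lambda M$, we have
\begin{equation}\label{e:factor}
\mathcal D(q\eta)=\eta L_j(q')
\end{equation}
for every function $q$. Moreover,
\begin{align*}
\mathcal D(\eta'')&=\lambda(M''\eta+2M'\eta'),\\
\mathcal D(U\eta'-U'\eta)&=M''\eta+2M'\eta'+\lambda(UM'+3U'M)\eta.
\end{align*}
Thus, if $U$ solves \eqref{e:DP} and $j$ solves \eqref{e:ric}, then
\begin{equation}\label{e:lax}
L_j(Q')=\lambda M_t,\qquad Q:=\lambda^{-1}(j'+j^2)-Uj+U'.
\end{equation}

Suppose that $j$ tends at each end of the line to a root $r$ of $r^3-r=\lambda$, and that $j'\to0$. The characteristic exponents of $L_j$ at that end are $r'-r$, where $r'$ runs over the other two roots. Assume that none is purely imaginary. Let $n_-$ count those with positive real part at $-\infty$, and $n_+$ those with negative real part at $+\infty$. By the standard theory of exponential dichotomies (see \cite[Chapter 3]{KP}), the solutions of $L_jh=0$ decaying at $\pm\infty$ form a space of dimension $n_\pm$, and $L_j:H^1\to H^{-1}$ is Fredholm of index $n_-+n_+-2$.

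\begin{lemma}\label{L:cons}
Let $r\geq2$ and $\lambda=r^3-r$. For regular $U$, equation \eqref{e:ric} has a unique solution $j\in r+H^\infty$, and $j>0$. The quantity
\[
A_r(U):=r^{-3}\int_\R(j-r)^2(j+2r)\,dz
\]
is conserved by regular solutions of \eqref{e:DP}.
\end{lemma}

\begin{proof}
Both exponents of $L_r$ have real part $-3r/2$. For large $\ell$, a contraction argument gives solutions $j_\pm\in r+H^\infty$ on the half-lines $\pm z\geq\ell$. Let $\eta_\pm=\exp\int j_\pm$, and continue $\eta_-$ to a solution $\eta$ of $\eta'''=\eta'+\lambda M\eta$ on $\R$. The functions $\eta,\eta',\eta''$ are positive near $-\infty$, hence everywhere. So $j=\eta'/\eta$ is global and positive.

By \eqref{e:factor}, the derivative of $q=\eta/\eta_+$ decays like $e^{-5rz/4}$ at $+\infty$, while $\eta_+=e^{rz+o(z)}$. Since $\eta$ is increasing, the limit of $q$ is not zero. Hence $j=j_++q'/q$ belongs to $r+H^\infty$.

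The difference of two solutions solves a linear equation with $n_-=0$, which gives uniqueness. Likewise $L_j$ is injective and of index zero. By the implicit function theorem $j$ is $C^1$ in time, with $L_jj_t=\lambda M_t$, and \eqref{e:lax} gives $j_t=Q'$. Finally,
\[
(j-r)^2(j+2r)=\lambda(M-1)-(3r^2-1)(j-r)-\left(j'+\tfrac32j^2\right)'
\]
and $M_t=-(UM+U^2-U'^2)'$. The time derivative of the integrand is therefore the $z$-derivative of a function with equal limits at $\pm\infty$.
\end{proof}

\subsection{Coercivity of the Conserved Quantities}

For $M\geq0$ with $M-1\in L^2$, set
\[
e_r(M):=\int_\R\omega(K_rM-1)\,dz.
\]

\begin{lemma}\label{L:coer}
For all regular $U$ and all $r\geq2$ we have $A_r(U)\approx e_r(M)$, with absolute constants.
\end{lemma}

\begin{proof}
We work in the variable $y=rz$, in which $K_r$ becomes $K$. Write $j=rq$, $q=1+h$, $KM=P=1+W$, and $\kappa=r^{-2}\leq\frac14$. Then \eqref{e:ric} takes the forms
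\begin{gather}
q''+3qq'+q^3-\kappa q=(1-\kappa)M,\label{e:q1}\\
(1-\kappa)P=-q+K\left((1-\kappa)q+q^3+\tfrac32(q^2)'\right).\label{e:q2}
\end{gather}
Since $h>-1$, we have $h^2(3+h)\approx D:=h^2+|h|^3$. We must show that $\int D\approx\int\omega(W)$.

By \eqref{e:q2}, $|W|\lesssim|h|+K|h|+KD$. So $\omega(W)\lesssim h^2+(K|h|)^2+KD$, and $\int\omega(W)\lesssim\int D$. The converse takes four steps.

\emph{Step 1: local bounds.} Integrate \eqref{e:q1} against $\operatorname{sech}(y-y_0)$ and move the derivatives onto this function. As $q>0$, Young's inequality absorbs the terms in $q$ and $q^2$, leaving $K(q^3)\lesssim1+P$. Using \eqref{e:q2} and $|P'|\leq P$, we get the pointwise bounds
\begin{equation}\label{e:loc}
KD\lesssim1+P,\qquad q+|q'|\lesssim(1+P)^2.
\end{equation}

\emph{Step 2: for each $\delta\in(0,1)$ there is $\ell\geq2$, depending only on $\delta$, such that $|h(y_0)|\leq\delta$ whenever $|W|\leq1/\ell$ on $[y_0-\ell,y_0+\ell]$.} Otherwise there is a sequence of counterexamples with $y_0=0$ and $\ell\to\infty$. Along it, $M=P-P''\to1$ in distributions. By \eqref{e:loc}, a subsequence of the functions $q$ converges locally uniformly. The limit is a solution $q\geq0$ of \eqref{e:q1} with $M=1$, $\kappa\in[0,\frac14]$ and $q(0)\neq1$. Then $\eta=\exp\int_0^yq$ solves $\eta'''-\kappa\eta'=(1-\kappa)\eta$ and is bounded as $y\to-\infty$. The characteristic roots are $1$ and a pair with real part $-\frac12$. So $\eta=e^y$ and $q=1$, a contradiction.

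\emph{Step 3: the exceptional set.} Let $E$ be the closed $\ell$-neighborhood of $\{|W|>1/\ell\}$. Since $|P'|\leq P$, each point with $|W|>1/\ell$ lies in an interval of length $\approx1/\ell$ on which $|W|>1/(2\ell)$. Hence $|E|\leq C_\ell\int\omega(W)$. Also $1_E\lesssim K1_E$, so \eqref{e:loc} gives
\begin{equation}\label{e:bad}
\int_ED\lesssim\int_EKD\lesssim\int_E(2+W)\leq C_\ell\int\omega(W).
\end{equation}

\emph{Step 4: the complement.} Rewrite \eqref{e:q1} as
\[
(\partial^2+3\partial+3-\kappa)h=(1-\kappa)(W-W'')-\tfrac32(h^2)'-3h^2-h^3.
\]
The roots of the operator on the left have real part $-\frac32$. Inverting it gives $|h|\lesssim|W|+K|W|+KD$. Outside $E$ we have $h^2=\omega(h)$ and $D\leq2\delta|h|$ by Step 2. Splitting $W$ at $|W|=1$ shows that $\int\omega(K|W|)\lesssim\int\omega(W)$. Therefore
\[
\int_{E^c}h^2\leq C\left(\int\omega(W)+\delta^2\int_{E^c}h^2+\int_ED\right),
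\]
with $C$ independent of $\delta$. Fix $\delta$ with $C\delta^2\leq\frac12$. Together with \eqref{e:bad}, this gives $\int D\lesssim\int\omega(W)$.
\end{proof}

The function $\omega$ grows only linearly. The next lemma recovers a quadratic bound, because a large value of $K_rM$ is already visible at smaller $r$. In all sums below, $r$ and $s$ range over $2,4,8,\dots$.

\begin{lemma}\label{L:scales}
Let $M\geq0$ with $M-1\in L^2$, and put $P_r=K_rM$ and $E_s=\{P_s>2\}$. Then
\begin{gather}
\int_{E_s}M+\int_{E_s}P_r\lesssim e_s(M)\quad\text{for }r\geq s,\label{e:Es}\\
\|P_r-1\|_2^2\lesssim\|P_2\|_\infty\sum_{s\leq r}\frac rs\,e_s(M).\label{e:env}
\end{gather}
\end{lemma}

\begin{proof}
Since $|P_s'|\leq sP_s$, the set $E_s^*=\{P_s>\frac32\}$ contains the $\frac1{4s}$-neighborhood of $E_s$. Thus, for $r\geq s$,
\[
1_{E_s}+K_r1_{E_s}\leq2e^{-s\operatorname{dist}(\cdot,E_s)}\lesssim K_s1_{E_s^*}.
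\]
Integrating against $M$ bounds the left side of \eqref{e:Es} by $C\int_{E_s^*}P_s\lesssim e_s(M)$.

Outside $E_r$ we have $(P_r-1)^2=\omega(P_r-1)$. For $z\in E_r$, let $s\leq r$ be the least index with $z\in E_s$. Comparing kernels gives $P_r\leq(r/s)P_s$. If $s>2$, then also $P_s(z)\leq2P_{s/2}(z)\leq4$. As $\|P_2\|_\infty\geq1$, it follows that
\[
\int_{E_r}P_r^2\leq4\|P_2\|_\infty\sum_{s\leq r}\frac rs\int_{E_s}P_r,
\]
and \eqref{e:env} follows from \eqref{e:Es}.
\end{proof}

By Plancherel's theorem, $\sum_rr^{-2}\|K_rw\|_2^2\approx\|w\|_{H^{-1}}^2$, and the terms with $r\geq R$ control the projection $\Pi_{>R}w$ onto frequencies $|\xi|>R$. Summing \eqref{e:env} therefore gives
\begin{align}
\|M-1\|_{H^{-1}}^2&\lesssim\|K_2M\|_\infty\sum_ss^{-2}e_s(M),\label{e:sum}\\
\|\Pi_{>R}(M-1)\|_{H^{-1}}^2&\lesssim\|K_2M\|_\infty\sum_s\min(1,s/R)\,s^{-2}e_s(M).\label{e:tail}
\end{align}

\begin{proposition}\label{P:equiv}
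For all regular $U$ we have $\sum_rr^{-2}A_r(U)\approx\NN(U)$, with absolute constants. Hence $\NN(U(t))\approx\NN(U(0))$ for every regular solution of \eqref{e:DP}.
\end{proposition}

\begin{proof}
By Lemma \ref{L:coer} it suffices to compare $\NN$ with $\mathcal H:=\sum_rr^{-2}e_r(M)$. Write $f=f_1+f_2$ with $f_1=\min(f,1)$, so that $\|f_1\|_2^2\leq\NN$. The function $f_2$ has compact support, and $f'=2(1+f)-2M\leq2(1+f)$. Hence
\[
\|f_2\|_{W^{1,1}}=\int f_2+2\int(f_2')_+\lesssim\int_{\{f>1\}}f\leq\NN.
\]
Since $M-1=f-\frac12f'$, we have $e_r(M)\lesssim\|K_r(f_1-\frac12f_1')\|_2^2+\|f_2\|_{W^{1,1}}$. Summing gives $\mathcal H\lesssim\NN$.

Conversely, write $M=M_1+M_2$ with $M_2=M1_{E_2}$. By \eqref{e:Es}, $\|M_2\|_1\lesssim\mathcal H$, and so $e_r(M_1)\lesssim e_r(M)+\mathcal H$. If a unit interval contains a point where $K_2M\leq2$, then $M$ has bounded mass on it. Thus $\|K_2M_1\|_\infty\lesssim1$, and \eqref{e:sum} yields $\|M_1-1\|_{H^{-1}}^2\lesssim\mathcal H$. Finally,
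\[
\NN\lesssim\left\|(1-\tfrac12\partial)^{-1}(M_1-1)\right\|_2^2+\left\|(1-\tfrac12\partial)^{-1}M_2\right\|_1\lesssim\mathcal H.\qedhere
\]
\end{proof}

We can now construct the flow on $Y_k$. In particular, this supplies the global existence that is assumed in \cite[Remark 2.6]{EJL}.

\begin{theorem}\label{T:flow}
For each $u_0\in Y_k$, equation \eqref{e:weak} has a unique distributional solution $u\in C(\R;Y_k)$ with $u(0)=u_0$. There is an absolute constant $C$ such that
\begin{equation}\label{e:const}
C^{-1}\|u_0-k\|_{H^1}\leq\|u(t)-k\|_{H^1}\leq C\|u_0-k\|_{H^1}\quad\text{for all }t\in\R.
\end{equation}
If the data converge in $H^1$, the solutions converge in $H^1$, locally uniformly in time.
\end{theorem}

\begin{proof}
For regular solutions, \eqref{e:const} follows from \eqref{e:N} and Propositions \ref{P:map} and \ref{P:equiv}. By \eqref{e:Y} it bounds the $W^{1,\infty}$ norm, so these solutions are global.

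Let regular data converge to $u_0$ in $H^1$. By Lemma \ref{L:diff} and \eqref{e:Y}, the solutions are Cauchy in $C([-T,T];H^1_{\rm loc})$. Put $\chi=\min(1,e^{(|x|-\ell)/2})$. Energy estimates on \eqref{e:weak} and \eqref{e:slope} give
\[
\left|\frac{d}{dt}\int\chi^2\left((u-1)^2+u_x^2\right)\right|\lesssim\int\chi^2\left((u-1)^2+u_x^2\right),
\]
with a constant depending only on the $W^{1,\infty}$ bound. The tails are thus uniformly small, and the solutions converge in $C([-T,T];Y)$. The limit solves \eqref{e:weak} and satisfies \eqref{e:const}. Uniqueness follows from Lemma \ref{L:diff}, and continuous dependence for general data follows by a diagonal argument.
\end{proof}

\subsection{Decay of Small Solutions}\label{S:decay}

Small perturbations of $U=1$ do not travel much faster than the speed $4$. We prove this by a monotonicity argument of the type introduced by Martel and Merle \cite{MM}.

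\begin{lemma}\label{L:decay}
For each $\beta>4$ there is $\delta_\beta>0$ with the following property. Consider a family of global regular solutions $1+V$ of \eqref{e:DP} with $|V|\leq\delta_\beta$, whose data $V(0)$ are precompact in $H^1$. Then $\|\Psi(\cdot-\beta t)V(t)\|_{H^1}\to0$ as $t\to\infty$, uniformly over the family.
\end{lemma}

\begin{proof}
The norms $\|V(t)\|_{H^1}$ are uniformly bounded by \eqref{e:N} and Proposition \ref{P:equiv}. Equation \eqref{e:DP} reads $\BB V_t=-F'$, where $F=V+\frac12V^2$ and $\BB=(1+3K)^{-1}$ has symbol $b(\xi)=\frac{1+\xi^2}{4+\xi^2}\geq\frac14$. Fix $4<\beta_1<\beta_2<\beta$ and a small $\nu>0$, and set
\[
\chi=\left(1+e^{-\nu(z-\beta_1t-y)}\right)^{-1},\qquad I(t)=\int\chi V\,\BB V.
\]
Using $[K,\chi]=K(\partial\chi'+\chi'\partial)K$, we compute
\[
\dot I=\int\chi'\left(V^2+\tfrac23V^3-\beta_1V\BB V+3(KF)''\,K\BB V-3(KF)'(K\BB V)'\right).
\]
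Each operator $T$ that occurs here is a multiple of the identity plus a convolution with an exponentially decaying kernel. With $\sigma=\sqrt{\chi'}$ we have $|\sigma'|\leq\nu\sigma$, so $\|\sigma Tw-T(\sigma w)\|_2\lesssim\nu\|\sigma w\|_2$. Up to an error $O(\nu+\delta_\beta)\|\sigma V\|_2^2$, the right side is therefore the quadratic form in $\sigma V$ with symbol
\[
1-\beta_1b(\xi)-\frac{6\xi^2b(\xi)}{(1+\xi^2)^2}\leq1-\frac{\beta_1}4<0.
\]
So $\dot I\leq0$ if $\nu$ and $\delta_\beta$ are small. The same commutator bound gives $I\approx\int\chi V^2$. Taking $y=(\beta_2-\beta_1)t_1$, we obtain
\[
\int_{\beta_2t_1}^\infty V(t_1)^2\lesssim I(0)\to0\quad\text{as }t_1\to\infty.
\]
Hence $\|\zeta V(t)\|_2\to0$ uniformly, where $\zeta=\Psi(\cdot-\beta t)$.

By Lemmas \ref{L:cons} and \ref{L:coer}, $e_s(M(t))\lesssim e_s(M(0))\leq\|K_s(M(0)-1)\|_2^2$. Thus \eqref{e:tail} and precompactness give $\|\Pi_{>R}V(t)\|_{H^1}\leq\tau_R$ for all $t$ and the whole family, where $\tau_R\to0$ as $R\to\infty$. Interpolating $\zeta(1-\Pi_{>R})V$ between $L^2$ and $H^2$ yields
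\[
\|\zeta V\|_{H^1}\lesssim\tau_R+\left(R\|\zeta V\|_2+\tau_R\right)^{1/2}.
\]
Let $t\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Removal of the Solitary Wave}\label{S:back}

In this section we map a neighborhood of the orbit of $\Phi_c$ into a neighborhood of the constant $1$, in a way that respects the flow.

\subsection{The B\"acklund Transformation}

Let $j$ solve \eqref{e:ric} with $\lambda\neq0$ and $M>0$, and suppose that $\sup|j|<1$ and
\[
\rho:=1-\frac{2j'}{1-j^2}>0.
\]
With $\theta=2\operatorname{artanh}j$, define
\begin{equation}\label{e:BT}
\tilde z=z-\theta(z),\qquad\tj(\tilde z)=-j(z),\qquad\wt M(\tilde z)=\rho(z)^{-3}M(z).
\end{equation}
Then $d\tilde z/dz=\rho$. The transformation is an involution, and it replaces $\rho$ by $1/\rho$.

\begin{lemma}\label{L:BT}
We have $\Ric(\tj)=-\lambda\wt M$ in the variable $\tilde z$. If, in addition, $U$ is a smooth solution of \eqref{e:DP}, $\lambda$ is constant and $j_t=Q'$, then $\wt U:=(\partial_t+U\partial_z)\tilde z$ solves \eqref{e:DP} with momentum $\wt M$.
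\end{lemma}

\begin{proof}
Substituting $j'=\frac12(1-j^2)(1-\rho)$ turns \eqref{e:ric} into
\begin{equation}\label{e:rho}
-2\lambda M=(1-j^2)\left(\rho'+j\rho(1+\rho)\right).
\end{equation}
Replacing $(j,\rho,\partial_z)$ by $(-j,\rho^{-1},\rho^{-1}\partial_z)$ multiplies the right side by $-\rho^{-3}$. This proves the first claim.

By \eqref{e:ric}, the equation $j_t=Q'$ reads $j_t+Uj'=U-jU'+\lambda^{-1}j(1-j^2-j')$. Hence
\[
\wt U=U'\sinh\theta-U\cosh\theta-\lambda^{-1}j(1+\rho).
\]
Apply $\partial_{\tilde z}=\rho^{-1}\partial_z$ twice, using $\theta'=1-\rho$, $U''=U-M$ and \eqref{e:rho}. This gives
\begin{align*}
\wt U_{\tilde z}&=U\sinh\theta-U'\cosh\theta+\lambda^{-1}\left((1+\rho)j^2+\tfrac12(1-j^2)(\rho-\rho^{-1})\right),\\
\wt U_{\tilde z\tilde z}&=U'\sinh\theta-U\cosh\theta-\lambda^{-1}j(1+\rho)-\rho^{-3}M=\wt U-\wt M.
\end{align*}
The measure $\wt M^{1/3}d\tilde z=M^{1/3}dz$ is transported with velocity $\wt U$, so $\wt U$ solves \eqref{e:DP}.
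\end{proof}

The solitary waves are the transforms of the constant solution. Indeed, for $-\frac2{3\sqrt3}<\lambda<0$ the equation $r^3-r=\lambda$ has roots $r_0<0<r_-<r_+<1$. The function
\[
\tj_\lambda(\tilde z):=\partial_{\tilde z}\log\left(e^{-r_+\tilde z}+e^{-r_-\tilde z}\right)
\]
increases from $-r_+$ to $-r_-$ and solves $\Ric(\tj_\lambda)=-\lambda$. Its factor $\rho$ lies in $(0,1)$, since
\[
0<2\tj_\lambda'=2(r_+-|\tj_\lambda|)(|\tj_\lambda|-r_-)<1-\tj_\lambda^2.
\]
For the solution $1$ and the parameter $-\lambda$, the time equation follows from $\eta_t=-\eta''/\lambda-\eta'$. It is solved by $\tj_\lambda(\tilde z-ct)$, where
\[
c=c(\lambda)=1+\frac{r_++r_-}{|\lambda|}=1+\frac1{r_0^2-1}.
\]
The map $\lambda\mapsto c(\lambda)$ is a diffeomorphism onto $(4,\infty)$.

By Lemma \ref{L:BT}, the transform of $\tj_\lambda$ gives a non-constant regular traveling wave of \eqref{e:DP} with speed $c$. Any such wave solves $U''=U-(c-1)^3/(c-U)^3$. The right side is negative for $U<1$, so the saddle $U=1$ has at most one homoclinic orbit. The wave is thus a translate of $\Phi_c$, and is even about some point $z_0$. From now on we translate $\phi_c$ so that this wave equals $\Phi_c$. We denote the transform of $\tj_\lambda$ by $j_\lambda$. It solves \eqref{e:ric} with $U=\Phi_{c(\lambda)}$ and decreases from $r_+$ to $r_-$. By the explicit formulas, $j_\lambda\in W^{2,\infty}$ and $\Phi_{c(\lambda)}-1\in H^1$ depend smoothly on $\lambda$.

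\subsection{Estimates Near the Solitary Wave}

Fix $c=c(\lambda_0)>4$. From here on, constants may depend on $c$. Let
\[
d(U):=\inf_{y\in\R}\|U-\Phi_c(\cdot-y)\|_{H^1}.
\]

\begin{lemma}\label{L:IFT}
For $U$ near $\Phi_c$ in $H^1$ there is a unique $(\lambda,h)$ near $(\lambda_0,0)$ in $\R\times H^1$ such that $j=j_\lambda+h$ solves \eqref{e:ric}. It depends smoothly on $U$. By translation, $(\lambda,j)$ is defined whenever $d(U)<\delta$, for some $\delta>0$. While a regular solution of \eqref{e:DP} stays in this set, $\lambda$ is constant and $j_t=Q'$.
\end{lemma}

\begin{proof}
The map $(\lambda,h,U)\mapsto\Ric(j_\lambda+h)-\lambda M$ is smooth with values in $H^{-1}$. Its derivative in $(\lambda,h)$ is
\begin{equation}\label{e:der}
(\dot\lambda,\dot h)\mapsto L_j\big(\dot h+\dot\lambda\,\partial_\lambda j_\lambda\big)-\dot\lambda M.
\end{equation}
At $(\lambda_0,0,\Phi_c)$ we have $n_-=0$ and $n_+=1$. So $L_j$ is injective of index $-1$, and \eqref{e:der} has index zero.

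Let $\eta=\exp\int j_{\lambda_0}$. Since $M$ is even about $z_0$, the function $\eta(2z_0-z)$ is annihilated by the adjoint of $\mathcal D$. Put $\Gamma(z)=\eta(z)\eta(2z_0-z)>0$. By \eqref{e:factor}, $\int\Gamma L_j(q')=0$ for all test functions $q$, so $L_j^*\Gamma$ is constant. As $\Gamma$ and its derivatives decay like $e^{-(r_+-r_-)|z|}$, we get $L_j^*\Gamma=0$. For an element of the kernel of \eqref{e:der}, pairing with $\Gamma$ gives $\dot\lambda\int M\Gamma=0$. Hence $\dot\lambda=0$, and then $\dot h=0$. So \eqref{e:der} is invertible and the implicit function theorem applies.

Two translates of $\Phi_c$ within $\delta$ of $U$ differ by a small shift. By local uniqueness they give the same $(\lambda,j)$. For regular $U$, \eqref{e:ric} shows that $h\in H^\infty$. Finally, differentiate \eqref{e:ric} in time and subtract \eqref{e:lax}. This shows that $(\lambda_t,h_t-Q')$ is in the kernel of \eqref{e:der}, which is trivial for small $\delta$.
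\end{proof}

\begin{proposition}\label{P:BT}
Let $\delta,\eps$ be small, let $U$ be regular with $d(U)<\delta$, and put $c_+=c(\lambda)$. Then the transformation \eqref{e:BT} is defined, $\wt U=K\wt M$ is regular, and
\begin{equation}\label{e:fwd}
|c_+-c|+\|\wt U-1\|_{H^1}\lesssim d(U).
\end{equation}
There is a unique $a\in\R$ with $\tj(a)=\tj_\lambda(0)$, and for every weight
\begin{equation}\label{e:bwd}
\left\|\zeta\big(U-\Phi_{c_+}(\cdot-a)\big)\right\|_{H^1}+\left\|\zeta\big(j-j_\lambda(\cdot-a)\big)\right\|_{H^1}\lesssim\|\zeta(\wt U-1)\|_{H^1}.
\end{equation}
\end{proposition}

\begin{proof}
Translate so that $\|U-\Phi_c\|_{H^1}=d(U)$. By Lemma \ref{L:IFT}, $|\lambda-\lambda_0|+\|j-j_\lambda\|_{H^1}\lesssim d(U)$. Differentiating \eqref{e:ric} gives
\begin{equation}\label{e:jprime}
j'=-\lambda U'+\partial K(j^3)+\tfrac32\left(K(j^2)-j^2\right).
\end{equation}
With \eqref{e:semi}, this yields $\|j-j_\lambda\|_{W^{1,\infty}}\lesssim\delta^{1/2}$. So $1-j^2\approx1$ and $\rho\approx1$, and \eqref{e:BT} is defined. Lemma \ref{L:shear} with $\psi=-2\operatorname{artanh}j$ gives $\|\tj-\tj_\lambda\|_{W^{1,\infty}}\lesssim\delta^{1/2}$ and, for all $y$,
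\begin{equation}\label{e:jj}
\left\|\zeta\big(\tj-\tj_\lambda(\cdot-y)\big)\right\|_{H^1}\approx\left\|\zeta\big(j-j_\lambda(\cdot-y)\big)\right\|_{H^1}.
\end{equation}
Now subtract the second form of \eqref{e:ric} for $\tj_\lambda$ from that for $\tj$. We find that $\wt U$ is regular and
\begin{equation}\label{e:fwdw}
\|\zeta(\wt U-1)\|_{H^1}\lesssim\|\zeta(j-j_\lambda)\|_{H^1},
\end{equation}
which proves \eqref{e:fwd}.

Since $\tj_\lambda'>0$ and $\tj$ is $C^1$-close to $\tj_\lambda$, the point $a$ exists, is unique, and is small. Translate again so that $a=0$. Then $w=\tj-\tj_\lambda$ is uniformly small, $w(0)=0$, and
\[
L_{\tj_\lambda}w=-\lambda(1-\partial^2)(\wt U-1)-3ww'-3\tj_\lambda w^2-w^3.
\]
The operator $L_{\tj_\lambda}$ is Fredholm with $n_+=1$, so its kernel is spanned by $\tj_\lambda'$. This function does not vanish at $0$. Hence $L_{\tj_\lambda}$ is bounded below on the functions vanishing at $0$, uniformly for $\lambda$ near $\lambda_0$. Applying this to $\zeta w$ gives
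\[
\|\zeta w\|_{H^1}\lesssim\|L_{\tj_\lambda}(\zeta w)\|_{H^{-1}}\lesssim\|\zeta(\wt U-1)\|_{H^1}+(\eps+\|w\|_\infty)\|\zeta w\|_{H^1}.
\]
Absorb the last term. Then \eqref{e:bwd} follows from \eqref{e:jj} and the second form of \eqref{e:ric}.
\end{proof}

\section{Orbital and Asymptotic Stability Analysis}\label{S:stab}

\subsection{Stability Result}

We now fix $\delta$ and $\eps$, depending only on $c$, so that Corollary \ref{C:dist} and Proposition \ref{P:BT} hold. Solutions are those given by Theorem \ref{T:flow}.

\begin{theorem}[Main Result]\label{T:main}
Let $k>0$ and $c>4k^2$. There is a constant $C=C(c,k)$ such that the following hold.
\begin{enumerate}
\item[(i)] For every $u_0\in Y_k$, the solution of \eqref{e:nov} with $u(0)=u_0$ satisfies
\[
\sup_{t\in\R}\inf_{y\in\R}\|u(t)-\phi_c(\cdot-y)\|_{H^1}\leq C\|u_0-\phi_c\|_{H^1}.
\]
\item[(ii)] For each $\beta\in(4k^2,c)$ there is $\alpha_\beta>0$ with the following property. If $u_0\in Y_k$ and $\|u_0-\phi_c\|_{H^1}<\alpha_\beta$, then there are a speed $c_+$ with $|c_+-c|\leq C\|u_0-\phi_c\|_{H^1}$ and a Lipschitz function $a(t)$ such that
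\[
\lim_{t\to\infty}\frac{a(t)}t=c_+,\qquad\lim_{t\to\infty}\|u(t)-\phi_{c_+}(\cdot-a(t))\|_{H^1(\beta t,\infty)}=0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k=1$ and $\alpha=\|u_0-\phi_c\|_{H^1}$. If $\alpha$ exceeds a fixed positive number, then (i) follows from \eqref{e:const} and the triangle inequality. So let $\alpha$ be small. Suppose first that $u_0$ is regular, and let $U(t)$ be the image of $u(t)$. By Corollary \ref{C:dist}, $\|U(0)-\Phi_c\|_{H^1}\lesssim\alpha$.

Consider the maximal time interval about $0$ on which $d(U(t))<\delta$. There, by Lemmas \ref{L:BT} and \ref{L:IFT}, $c_+$ is constant and $\wt U$ is a regular solution of \eqref{e:DP}. It is uniformly bounded by \eqref{e:fwd}. Proposition \ref{P:equiv} and \eqref{e:N} then give
\begin{equation}\label{e:small}
\|\wt U(t)-1\|_{H^1}\lesssim\|\wt U(0)-1\|_{H^1}\lesssim\alpha,
\end{equation}
while $|c_+-c|\lesssim\alpha$ by \eqref{e:fwd} at $t=0$. By \eqref{e:bwd} with $\zeta=1$, we get $\|U(t)-\Phi_c(\cdot-a(t))\|_{H^1}\lesssim\alpha$. For small $\alpha$ this is less than $\delta/2$, so the interval is $\R$. Corollary \ref{C:dist} now gives
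\begin{equation}\label{e:orb}
\|u(t)-\phi_c(\cdot-a(t))\|_{H^1}\lesssim\alpha.
\end{equation}
This proves (i) for regular data, and for all data by Theorem \ref{T:flow}.

For (ii), take $\alpha$ so small that Lemma \ref{L:decay} applies to $\wt U$. With $\zeta=\Psi(\cdot-\beta t)$, Corollary \ref{C:dist} and \eqref{e:bwd} give
\begin{equation}\label{e:conv}
\left\|\zeta\big(u(t)-\phi_{c_+}(\cdot-a(t))\big)\right\|_{H^1}\lesssim\|\zeta(\wt U(t)-1)\|_{H^1}\to0.
\end{equation}
The function $a$ is $C^1$ by the implicit function theorem. Let $z(t)$ be the point with $\tilde z=a(t)$. The value of $j$ there is constant in time, so $z(t)-a(t)$ is constant. Since $\tilde z_t=\wt U-\rho U$ and $\tilde z_z=\rho$, we obtain
\[
\dot a=\frac{\rho U-\wt U}{\rho-1}\quad\text{at }z=z(t),
\]
where $\rho-1\gtrsim1$. For the wave $\Phi_{c_+}$ this formula gives $c_+$. Comparing the two by means of \eqref{e:bwd}, \eqref{e:jprime} and \eqref{e:semi}, we find
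\[
|\dot a(t)-c_+|\lesssim\|\zeta(\wt U(t)-1)\|_{H^1}^{1/2}\quad\text{for every weight with }\zeta(a(t))\geq\tfrac12.
\]
The choice $\zeta=1$ gives $|\dot a-c|\lesssim\alpha^{1/2}$. As $|a(0)|\lesssim1$, it follows for small $\alpha$ that $a(t)\geq\beta t$ for large $t$. The choice $\zeta=\Psi(\cdot-\beta t)$ then gives $\dot a\to c_+$. This proves (ii) for regular data.

For general $u_0$, take regular $u_0^n\to u_0$ in $H^1$. The functions $U^n(0)-1$ are precompact in $H^1_{\rm loc}$ by \eqref{e:Y}. Their tails are uniformly small, by Corollary \ref{C:dist} with $\zeta(z)=\Psi(\pm z-y)$ and $y\to\infty$. So they are precompact in $H^1$, and by Lemma \ref{L:IFT} so are the functions $j^n-j_{\lambda^n}$ at $t=0$. By \eqref{e:fwdw} and \eqref{e:Y}, the same holds for $\wt U^n(0)-1$. Lemma \ref{L:decay} now shows that \eqref{e:conv} and the limit $\dot a^n-c_+^n\to0$ hold uniformly in $n$. Along a subsequence, $c_+^n$ converges and the uniformly Lipschitz functions $a^n$ converge locally uniformly. Since $u^n(t)\to u(t)$ in $H^1$, both \eqref{e:orb} and (ii) pass to the limit.
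\end{proof}

\begin{remark}
The $H^3$ stability theorem of \cite{DL,EJL} follows from \eqref{e:orb} without any spectral analysis. Let $\mu=\phi_c-\phi_c''$ and $w=m(t,\cdot+a(t))-\mu$. The expansion of the conserved action $\Lambda$ in \cite[Corollary 2.8]{EJL} and G\aa rding's inequality give, for $w$ small in $H^1$,
\[
\|w\|_{H^1}^2\lesssim|\Lambda(m)-\Lambda(\mu)|+\|w\|_{H^{-1}}^2+\|w\|_{H^1}^3.
\]
The first term is $O(\|m(0)-\mu\|_{H^1}^2)$ by conservation, and so is the second by \eqref{e:orb}. A continuity argument removes the third.
\end{remark}

\subsection{Analysis of the Sign Condition}

It remains to ask whether the hypothesis $u_0-u_0''\geq0$ is needed. It is, even for solutions that are smooth on the time interval considered.

\begin{theorem}\label{T:sign}
Let $k>0$ and $c>4k^2$. For all $\alpha,N>0$ there are $w\in C_c^\infty(\R)$ and $T>0$ such that $\|w\|_{H^1}+\|w\|_{W^{1,\infty}}\leq4\alpha$, the solution of \eqref{e:nov} with $u(0)=\phi_c+w$ is smooth on $[0,T]$, and
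\[
\inf_{y\in\R}\|u(T)-\phi_c(\cdot-y)\|_{H^1}\geq N.
\]
\end{theorem}

\begin{proof}
We may take $k=1$ and $\alpha<\frac12$. Let $T\geq1/\alpha$. Choose $S\in C_c^\infty(\R)$ with
\[
-1/T\leq S'\leq\alpha,\qquad S'=\alpha\text{ on }[0,1],\qquad\int(S')_+\leq2\alpha.
\]
Then $\int S'^2\leq4\alpha^2$. Put
\[
w_n(x)=\frac1n\sum_{i=n+1}^{2n}S\big(n(x-i)\big).
\]
For large $n$ the summands have disjoint supports, $\|w_n\|_{H^1}+\|w_n\|_{W^{1,\infty}}\leq4\alpha$, and $\|w_n\|_*=O(1/n)$. Here and below, constants may depend on $T$ and $S$ but not on $n$.

Let $u(0)=\phi_c+w_n$ and $\bar u=\phi_c(x-ct)$. We work on the maximal initial subinterval of $[0,T]$ on which $u$ is smooth and $\|u-\bar u\|_{W^{1,\infty}}\leq2$. Lemma \ref{L:diff} gives $\|u-\bar u\|_*=O(1/n)$. So $u-\bar u$ and $G[u]-G[\bar u]$ are uniformly $O(1/n)$. Let $X(t,x)$ be the flow of $u^2$. By \eqref{e:slope}, the function $q=(u_x-\bar u_x)(t,X)$ satisfies
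\[
\dot q=-\bar u\bar u_xq-\tfrac12\bar uq^2+O(1/n),\qquad q(0)=s:=w_n'(x).
\]
If $x\notin\operatorname{supp}w_n$, then $q=O(1/n)$ by Gronwall's inequality. If $x\in\operatorname{supp}w_n$, then $X\geq n$, so $\bar u-1$ and $\bar u_x$ are $O(1/n)$ there. As $1+st/2\geq\frac12$, we get in this case
\[
u_x(t,X)=\frac s{1+st/2}+O(1/n),\qquad X_x=\exp\int_0^t2uu_x=(1+st/2)^4+O(1/n).
\]
Thus $\|u-\bar u\|_{W^{1,\infty}}\leq2\alpha+O(1/n)<2$ for large $n$, and the subinterval is all of $[0,T]$. The set $\{w_n'=\alpha\}$ has measure at least $1$, so
\[
\int u_x(T)^2\,dx\geq\int_{\{w_n'=\alpha\}}u_x(T,X)^2X_x\,dx\geq\alpha^2(1+\alpha T/2)^2-O(1/n).
\]
Choose $T$ with $\alpha(1+\alpha T/2)>N+\|\phi_c'\|_2$, and then take $n$ large.
\end{proof}

\end{document}
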